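\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}[1]{\boldsymbol{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pt}{\widetilde{\mathbb P}}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ost}{\Omega_{\rm start}}
\newcommand{\Omi}{\Omega_{\rm mid}}
\newcommand{\Oen}{\Omega_{\rm end}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
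\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp asymptotics for connected multitype graphs\\ with prescribed edge counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an asymptotic equivalent for the number of connected labelled graphs with finitely many vertex types and given numbers of vertices of each type and of edges between each pair of types. Andreis and Veshaj obtained this number up to a factor $\exp\{o(n)\}$, for linear excess and classes of linear size. Our formula has error $1+o(1)$, allows any positive excess, and lets the classes grow at unrelated rates. It requires a cut condition, which cannot be dropped in general. For bipartite graphs the condition is automatic, and we obtain the analogue of the Bender--Canfield--McKay formula whenever both classes grow. Without any hypothesis, we determine the count up to a polynomial factor. The proof combines a sharp estimate for the probability of connectedness with a local limit theorem derived from the theory of Lorentzian polynomials.
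\end{abstract}

\section{Introduction}
Let $c(n,n+k)$ be the number of connected labelled graphs with $n$ vertices and $n+k$ edges; we call $k$ the \emph{excess}. Wright~\cite{Wr77} proved that, for fixed $k$,
\begin{equation}\label{eq:wright}
c(n,n+k)\sim\rho_k\,n^{n+(3k-1)/2}
\end{equation}
with explicit constants $\rho_k$. Bender, Canfield and McKay~\cite{BCM} then found one asymptotic formula valid uniformly in $k$. It contains the constants
\begin{equation}\label{eq:wk}
w_k=\sqrt{4\pi/3}\,(12k/\e)^{k/2}\rho_k,\qquad\text{which satisfy } w_k\to1\text{ as }k\to\infty
\end{equation}
(see also~\cite{Ja07}). Other proofs, in various ranges, use the $2$-core~\cite{PW}, tilted occupancy problems~\cite{HS}, or the giant component of a larger random graph~\cite{CMS}.

Much less is known when vertices carry types. Multitype trees are counted exactly in~\cite{BM}. For connected bipartite graphs, Do, Erde, Kang and Missethan~\cite{DEKM} treated the unicyclic case and gave upper bounds for larger excess, and Clancy~\cite{Cl} found the asymptotics for fixed excess and classes of comparable size. Hu and Sun~\cite{HuSun} extended \eqref{eq:wright} to kernel-weighted graphs of fixed excess, with the types averaged rather than prescribed. For growing excess, the best result we know is that of Andreis and Veshaj~\cite{AV}. Building on~\cite{AKLP}, they determined the exponential rate of the multitype count for linear excess, under an irreducibility and strict surplus condition. They left the subexponential factor open.

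Here we determine that factor, and we also cover bounded, sublinear and superlinear excess and classes of different orders of magnitude. For one type the result is the formula of~\cite{BCM}.

As in~\cite{AV}, we tune an inhomogeneous random graph and condition it on being connected. We first find its probability of connectedness up to $1+o(1)$. For one type this goes back to Stepanov~\cite{St}. For bipartite graphs with comparable classes, a formula was announced by Chinyaev~\cite{Ch}, with the proof deferred. Our argument uses Sellke's threshold construction~\cite{Se}, conditioned in the spirit of~\cite{HS,Ch}; for bounded excess we use Wright's decomposition into kernels instead. These estimates give the Laplace transform of the edge counts. We then pass to exact edge counts one coordinate at a time, using Bender's local limit theorem~\cite{Be} and the log-concavity results of~\cite{ALOV,BH}. This induction is modelled on Gurvits's capacity method~\cite{Gu}; see also~\cite{BLP}.

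\subsection{Connected bipartite graphs with arbitrary excess}
We begin with the simplest new case. Write $\mathcal C(i,j,\ell)$ for the number of connected spanning subgraphs of $K_{i,j}$ with $m=i+j+\ell$ edges. If $ij-m<\min(i,j)$, every subgraph with $m$ edges is connected, so we may leave this range aside.

\begin{corollary}\label{cor:bip}
Let $\min(i,j)\to\infty$, $\ell\ge1$ and $ij-m\to\infty$. Let $p=1-q\in(0,1)$ be a solution of
\[
m=ijp\Big(1+\frac{q^i}{1-q^i}+\frac{q^j}{1-q^j}\Big),\quad\text{and put}\quad
\sigma^2=mq-ijp^2\Big(\frac{iq^i}{(1-q^i)^2}+\frac{jq^j}{(1-q^j)^2}\Big).
\]
Then
\[
\mathcal C(i,j,\ell)\sim w_\ell\,\frac{(1-q^j)^i(1-q^i)^j}{p^mq^{ij-m}\sqrt{2\pi\sigma^2}}\Big(1-\frac{ij\,q^{i+j}\log^2q}{(1-q^i)(1-q^j)}\Big).
\]
\end{corollary}
No relation between $i$, $j$ and $\ell$ is required. For fixed $\ell$, equation \eqref{eq:ratio} below gives the simpler form $\mathcal C(i,j,\ell)\sim\rho_\ell\,(ij(i+j))^{(\ell+1)/2}\,i^{j-1}j^{i-1}$. This is the formula of~\cite{Cl}, now with no restriction on $i/j$.

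\subsection{Connected multitype graphs with prescribed edge counts}
\begin{definition}
Fix a set $\Sc$ of $d$ types. A graph of \emph{profile} $\B n$ is a simple graph on a fixed vertex set with $n_r\ge1$ vertices of type $r$, and $n=\sum_rn_r$. The letter $e=rs$ denotes an unordered pair of types, possibly equal. The \emph{edge matrix} $\B\eps$ records the number $\eps_e$ of edges of type $e$. This number is at most $J_e$, where $J_{rs}=n_rn_s$ for $r\ne s$ and $J_{rr}=\binom{n_r}2$.
\end{definition}
There are $B(\B n,\B\eps)=\prod_e\binom{J_e}{\eps_e}$ graphs with these data, and $C(\B n,\B\eps)$ is the number of connected ones. Put $k=\sum_e\eps_e-n$. For $A\subseteq\Sc$, let $n(A)=\sum_{r\in A}n_r$, and let $\eps(A)$ be the sum of $\eps_e$ over the pairs $e$ that meet $A$. A connected graph satisfies $\eps(A)\ge n(A)$ for all $A\ne\Sc$.

Write $n_{rs}=n_s-\delta_{rs}$. To edge probabilities $p_e\in[0,1)$ we attach the quantities
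\begin{equation}\label{eq:par}
\begin{gathered}
q_e=1-p_e,\qquad x_e=p_e/q_e,\qquad t_e=-\log q_e,\\
\lambda_r=\sum_sn_{rs}t_{rs},\qquad y_r=\tanh\frac{\lambda_r}2,\qquad H_{rs}=\frac{2y_ry_s}{y_r+y_s},
\end{gathered}
\end{equation}
and the $d\times d$ matrices
\begin{equation}\label{eq:MN}
M_{rs}=\frac{1-y_r}{2y_r}\,n_{rs}t_{rs},\qquad
N_{rs}=\frac{1-y_r^2}{4y_r^2}\Big(n_{rs}x_{rs}H_{rs}+\delta_{rs}\sum_{s'}n_{rs'}x_{rs'}H_{rs'}\Big).
\end{equation}
The probabilities are chosen so that all $\lambda_r$ are positive and
\begin{equation}\label{eq:sys}
J_ep_e=\eps_eH_e\qquad\text{for all }e.
\end{equation}
We consider sequences $(\B n,\B\eps)$ and omit the index.

\begin{ass}\label{ass}
\leavevmode
\begin{enumerate}
\item[(i)] $n_r\to\infty$ for all $r$, and $J_e-\eps_e\to\infty$ for all $e$.
\item[(ii)] $\eps(A)>n(A)$ for all nonempty $A\subseteq\Sc$. In particular $k\ge1$, and \eqref{eq:sys} has a solution (Proposition~\ref{prop:exist}). We fix one.
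\item[(iii)] $\sum_{r\in A,\,s\notin A}J_{rs}p_{rs}\to\infty$ for all $\emptyset\ne A\subsetneq\Sc$.
\end{enumerate}
\end{ass}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass},
\begin{equation}\label{eq:main}
C(\B n,\B\eps)\sim w_k\,B(\B n,\B\eps)\,\e^{\Phi}\,\frac{\det(I-M)\,\e^{\tr M}}{\sqrt{\det(I-N)}},
\end{equation}
where, with $0\log(0/0)=0$,
\[
\Phi=\sum_rn_r\log\frac{2y_r}{1+y_r}+\sum_e\Big[\eps_e\log\frac{\eps_e}{J_ep_e}+(J_e-\eps_e)\log\frac{J_e-\eps_e}{J_eq_e}\Big].
\]
\end{theorem}

When the classes have linear size and there are $O(n)$ edges, the formula can be written with the rate function of~\cite{AV}. That function is
\[
\varphi(\B\nu,\B a)=\sum_r\nu_r\log\frac{2y_r}{1+y_r}-\sum_ea_e(1+\log H_e-H_e),
\]
where now $\B y\in(0,1)^d$ solves
\begin{equation}\label{eq:AV}
\sum_s2^{\delta_{rs}}a_{rs}H_{rs}=\nu_r\log\frac{1+y_r}{1-y_r}\qquad(r\in\Sc).
\end{equation}

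\begin{corollary}\label{cor:lin}
Let $\B n/n\to\B\nu$ with all $\nu_r>0$, let $\B\eps/n\to\B a$, and let $k\ge1$. Suppose that $\B a$ is irreducible and that $a(A)>\nu(A)$ for all $\emptyset\neq A\subsetneq\Sc$. Let $\B y$ solve \eqref{eq:AV} with $(\B n/n,\B\eps/n)$ in place of $(\B\nu,\B a)$. Define $M^\circ$ and $N^\circ$ by \eqref{eq:MN}, with this $\B y$ and with both $n_{rs}t_{rs}$ and $n_{rs}x_{rs}$ replaced by $2^{\delta_{rs}}\eps_{rs}H_{rs}/n_r$. Then
\[
C(\B n,\B\eps)\sim w_k\,B(\B n,\B\eps)\,\e^{n\varphi(\B n/n,\B\eps/n)}\,
\exp\Big\{\tr M^\circ+\sum_e\frac{\eps_e^2}{2J_e}(1-H_e)\Big\}\frac{\det(I-M^\circ)}{\sqrt{\det(I-N^\circ)}}.
\]
\end{corollary}
The hypothesis of~\cite{AV} implies that $\B a$ is irreducible and that $a(A)>\nu(A)$ for all nonempty $A$, including $A=\Sc$. So Corollary~\ref{cor:lin} covers their whole setting, and also the range $1\le k=o(n)$. For $d=1$ and $x=1+k/n$, the factor after $\e^{n\varphi}$ is asymptotic to $\e^{x(x+1)(1-y)}(1-x+xy)(1-x+xy^2)^{-1/2}$, which is the prefactor of~\cite{BCM}.

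\begin{remark}[On the assumptions]
Condition (iii) is void for $d=1$, and it holds automatically in both corollaries. It cannot be removed. Take $n_1=n_2$, $\eps_{11}=\eps_{22}=2n_1$ and $\eps_{12}=1$, so that $C(\B n,\B\eps)=n_1^2\,c(n_1,2n_1)^2$. To first order, the pair $12$ adds $-\log H_{12}$ to $\Phi$, and it changes $M$ and $N$ by $o(1)$. The right side of \eqref{eq:main} is therefore too large by the factor $1/H_{12}$, which tends to a constant greater than one.
\end{remark}

We do not give an asymptotic equivalent outside Assumption~\ref{ass}; in particular, trees and unicyclic graphs are excluded. However, a slightly weaker statement holds with no hypothesis. Let $\tau(\B p)$ be the sum of $\prod_{e\in T}p_e$ over the spanning trees $T$ of the complete graph on $\Sc$, and write $\B x^{\B\eps}=\prod_ex_e^{\eps_e}$.

\begin{theorem}\label{thm:poly}
There is a constant $c_d$ such that, for every profile with $n\ge2$ and every edge matrix,
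\[
n^{-c_d}\,C(\B n,\B\eps)\le\inf_{\B p}\ \frac{\tau(\B p)}{\B x^{\B\eps}}\prod_eq_e^{-J_e}\prod_r\Big(1-\prod_sq_{rs}^{\,n_s}\Big)^{n_r-1}\le n^{c_d}\,C(\B n,\B\eps),
\]
where the infimum is over all $\B p$ with entries in $(0,1)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
We first estimate the generating function of connected graphs, then extract its coefficients. The last subsection proves the theorem and its corollaries; Theorem~\ref{thm:poly} is proved in the appendix. We pass to subsequences freely, and implicit constants may depend on $d$ and on the subsequence. We use the notation
\begin{gather*}
\gamma(\lambda)=\frac{\lambda}{\e^\lambda-1},\qquad g(\lambda)=\log\Big(2\sinh\frac\lambda2\Big),\qquad \Pi_{rs}=\frac{n_{rs}t_{rs}}{\lambda_r},\qquad \Delta=\det(I-M)\,\e^{\tr M},\\
\Lambda=\sum_rn_rg(\lambda_r)=\sum_eJ_et_e+\sum_rn_r\log(1-\e^{-\lambda_r}),\qquad Z(\B x)=\sum_{\B\eps}C(\B n,\B\eps)\,\B x^{\B\eps}.
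\end{gather*}
Thus $M=\diag(\gamma(\lambda_r))\Pi$ and $1-\gamma(\lambda)\asymp\min(\lambda,1)$. Let $Z_k$ be the part of $Z$ of degree $n+k$.

\subsection{A determinant}
Let $c_{rs}=c_{sr}\ge0$. Put $c_r=\sum_sc_{rs}$, $P_{rs}=c_{rs}/c_r$ and $(\Lc\xi)_r=\sum_sc_{rs}(\xi_r-\xi_s)$. Let $\tau$ be the $c$-weight of the spanning trees of $\Sc$. Let $\Gamma>0$ be the least of the numbers $c_r$ and $\sum_{r\in A,s\notin A}c_{rs}$, for $\emptyset\ne A\subsetneq\Sc$. For $\omega\in[0,1]^d$ define
\[
D(\omega)=\det(I-\diag(\omega)P).
\]
Products and quotients of vectors are taken entrywise.

Consider $m_r\le n_r$ vertices of each type $r$, with independent marks $T_v\in[0,\infty]$. The \emph{size} of a set $Y$ of these vertices is the vector $\zeta$, where $n_r\zeta_r$ is the number of type $r$ vertices in $Y$. A nonempty $Y$ is \emph{closed} if $T_v\le(P\zeta)_r$ for each $r$ and each $v\in Y$ of type $r$. Unions of closed sets are closed.

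\begin{lemma}\label{lem:lin}
Suppose that $\PP(T_v\le z)=\omega_rz$ for $z\in[0,1]$ and $v$ of type $r$. Consider also the random map that sends each vertex of type $r$, independently, to each given vertex of type $s$ with probability $\omega_rP_{rs}/n_s$, and to a sink otherwise. The union of all closed sets has the law of the set of vertices that do not lead to the sink. It is empty with probability $D(\omega\B m/\B n)$.
\end{lemma}
\begin{proof}
The first set is obtained by repeatedly deleting the vertices with $T_v>(P\zeta)_r$, where $\zeta$ is the current size. The second is obtained by repeatedly deleting the vertices whose image lies outside the current set. In both procedures vertices survive independently, with probability $\omega_r(P\zeta)_r$ in the first round and $(P\zeta)_r/(P\zeta^{\rm previous})_r$ afterwards. So the laws agree. By the matrix-tree theorem, the map has no cycle with probability $\det(I-(\omega_rP_{rs}/n_s)_{v,v'})$. The identity $\det(I-XY)=\det(I-YX)$ reduces this to $D(\omega\B m/\B n)$.
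\end{proof}

\begin{lemma}\label{lem:det}
\leavevmode
\begin{enumerate}
\item[(a)] If $\sum_{r\in A}(\Lc\xi)_r\ge-b$ for all $A\subseteq\Sc$, then $\osc\xi:=\max\xi-\min\xi\le db/\Gamma$.
\item[(b)] $D$ is nonincreasing, and $D(\omega')\ge D(\omega)\prod_r\min\{1,(1-\omega'_r)/(1-\omega_r)\}$.
\item[(c)] If $S=\sum_rc_r(1-\omega_r)$, then $D(\omega)=\dfrac{\tau S}{\prod_rc_r}\big(1+O(S/\Gamma+(S/\Gamma)^d)\big)$.
\item[(d)] Suppose that $\Gamma\to\infty$, $c_r'\sim c_r$, $1-\omega_r'\sim1-\omega_r$, and $c_{rs}'=(1+o(1))c_{rs}+O(1)$ for $r\ne s$. Then $D'(\omega')\sim D(\omega)$, where $D'$ is defined from $c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a lower level set $A$ of $\xi$ we have $\sum_{r\in A}(\Lc\xi)_r=-\sum_{r\in A,s\notin A}c_{rs}(\xi_s-\xi_r)$. So consecutive values of $\xi$ differ by at most $b/\Gamma$, which gives (a).

By Lemma~\ref{lem:lin}, $D$ is nonnegative and nonincreasing. It is also affine in each $\omega_r$, which gives (b).

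Expanding $I-\diag(\omega)P=\diag(1-\omega_r)+\diag(\omega_r/c_r)\Lc$ in principal minors gives
\begin{equation}\label{eq:exp}
D(\omega)=\sum_{\emptyset\ne A\subseteq\Sc}\det\Lc_{A^c}\prod_{r\in A}(1-\omega_r)\prod_{r\notin A}\frac{\omega_r}{c_r}.
\end{equation}
Here $\det\Lc_{A^c}$ is the weight of the spanning forests rooted at $A$. It equals $\tau$ when $|A|=1$. In general it is $O(\tau\Gamma^{1-|A|})$, since any forest can be completed to a tree by edges of weight at least $\Gamma/d^2$. As $1-\omega_r\le S/\Gamma$, (c) follows.

Finally, $\xi^\top\Lc\xi\ge\Gamma(\osc\xi)^2/d^2$. Under the hypotheses of (d), therefore, $\Lc'=(1+o(1))\Lc$ as quadratic forms, and their principal minors are asymptotically equal. Now use \eqref{eq:exp} and (b).
\end{proof}

\subsection{Inhomogeneous random graphs and connectedness}
Let $\mathcal G$ be the random graph of profile $\B n$ in which each edge of type $e$ is present independently with probability $p_e$. Then $Z(\B x)=\PP(\mathcal G\text{ is connected})\prod_eq_e^{-J_e}$.

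\begin{theorem}\label{thm:conn}
Suppose that all $n_r\to\infty$, that $\B p$ satisfies Assumption~\ref{ass}(iii), and that $\sum_rn_r\lambda_r\min(\lambda_r,1)\to\infty$. Then
\[
\PP(\mathcal G\text{ is connected})\sim\Delta\prod_r(1-\e^{-\lambda_r})^{n_r},\qquad\text{that is,}\qquad Z(\B x)\sim\Delta\,\e^\Lambda.
\]
\end{theorem}
\begin{proof}
Take $c_{rs}=n_rn_st_{rs}$. Put $h_r=c_r/n_r=\lambda_r+t_{rr}\sim\lambda_r$ and $\gamma_r=\gamma(h_r)$. Then
\[
K:=\min\Big\{\Gamma,\sum_rc_r(1-\gamma_r)\Big\}\to\infty,\qquad n_r(1-\gamma_r)\to\infty.
\]
Lemma~\ref{lem:det}(d) gives $D(\gamma)\sim\det(I-M)$. The mean value theorem gives $(1-\e^{-h_r})^{n_r}\sim\e^{M_{rr}}(1-\e^{-\lambda_r})^{n_r}$.

Along a subsequence, each type is \emph{heavy} ($h_r\to\infty$) or \emph{light} ($h_r$ bounded). Fix a root vertex whose type $r_0$ is heavy if there is a heavy type. Put $m_r=n_r-\delta_{rr_0}$. By Lemma~\ref{lem:det}(b), $D(\gamma\B m/\B n)\sim D(\gamma)$.

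\emph{Step 1. Thresholds.} Give each non-root vertex $v$ of type $r$ an independent exponential variable $U_v$ of rate $h_r$. Starting from the root, add $v$ as soon as $U_v\le(P\xi)_r$, where $\xi$ is the size of the current set. Since $h_r(P\xi)_r=\sum_st_{rs}n_s\xi_s$, lack of memory shows that the final set has the law of the component of the root. Connectedness forces all $U_v\le1$. Let $\Pt$ be the law conditioned on this event. Then
\begin{equation}\label{eq:cond}
\PP(\text{connected})=\Pt(\text{connected})\prod_r(1-\e^{-h_r})^{m_r},
\end{equation}
and it remains to prove that
\begin{equation}\label{eq:goal}
\Pt(\text{connected})\sim(1-\e^{-h_{r_0}})D(\gamma).
\end{equation}
Under $\Pt$, the variables $U_v$ and $T_v=1-U_v$ have distribution functions
\[
F_r(z)=\frac{1-\e^{-h_rz}}{1-\e^{-h_r}},\qquad \bar F_r(z)=\frac{\e^{h_rz}-1}{\e^{h_r}-1}.
\]
The ratio $\bar F_r(z)/z$ is convex and increases from $\gamma_r$ to $1$ on $[0,1]$. Hence
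\begin{equation}\label{eq:cdf}
\gamma_rz\le\bar F_r(z)\le z-(1-\gamma_r)z(1-z),\qquad F_r(z)\ge z+(1-\gamma_r)z(1-z).
\end{equation}

Let $R_r(z)$ count the non-root vertices of type $r$ with $U_v\le z$. Call a size vector $\xi$ a \emph{barrier} if $\delta_{rr_0}+R_r((P\xi)_r)\le n_r\xi_r$ for all $r$. The exploration stops at the least barrier, so connectedness means that $\B1$ is the only barrier. Almost surely, $\xi\ne\B1$ is a barrier exactly when the marks $T_v$ have a closed set of size $\B1-\xi$.

Put $\eta=K^{-1/3}$. Let $\Ost$ be the event that there is no barrier $\xi\le\eta\B1$. Let $\Oen$ be the event that there is no closed set of size $\zeta\le\eta\B1$. On $[0,\eta]$ we have $\bar F_r(z)\le\omega_rz$, where $\omega_r=\bar F_r(\eta)/\eta$ and $1-\omega_r\ge(1-\eta)(1-\gamma_r)$. Stochastic domination, \eqref{eq:cdf} and Lemmas~\ref{lem:lin} and~\ref{lem:det}(b) now give
\begin{equation}\label{eq:end}
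\Pt(\Oen)\ge(1-\eta)^dD(\gamma),\qquad\Pt(\text{connected})\le D(\gamma\B m/\B n)\sim D(\gamma).
\end{equation}

\emph{Step 2. There are no intermediate barriers.} Put $\beta_r=(1-\gamma_r)/8$. Let $L=\min(K,h_{r_0})^{1/2}$ if $r_0$ is heavy, and $L=K^{1/2}$ otherwise. Let $\Omi$ be the event that
\begin{equation}\label{eq:mid}
R_r(z)\ge m_rz+2\beta_rm_r\min(z,1-z)-L/h_r\qquad\text{for all $r$ and all }z\in[0,1].
\end{equation}
We claim that $\Pt(\Omi)\to1$. If $R$ is the counting function of $m$ uniform points in $[0,1]$, then $R(u)/(mu)$ is a backward martingale. Doob's inequalities give
\begin{equation}\label{eq:doob}
\PP\Big(\sup_{u\ge a}\Big|\frac{R(u)}{mu}-1\Big|>\beta\Big)\le\frac1{ma\beta^2},\qquad
\PP\Big(\sup_u\frac{R(u)}{mu}>b\Big)\le\frac1b.
\end{equation}
We also have the standard bound $\EE\sup_{u\le a}(R(u)-mu)^2=O(ma)$. Combining it with the first inequality at $ma=\min(m,b/\beta)$ yields
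\begin{equation}\label{eq:doob2}
\PP\big(|R(u)-mu|>\beta mu+b\text{ for some }u\big)=O(1/(\beta b)).
\end{equation}

Let $r$ be light. For $z\le\frac12$, \eqref{eq:cdf} gives $F_r(z)\ge(1+4\beta_r)z$ and $\bar F_r(z)\le(1-4\beta_r)z$. Apply \eqref{eq:doob2}, with $\beta=\beta_r$ and $b=L/h_r$, to the points $F_r(U_v)$ and to the points $\bar F_r(T_v)$. This shows that \eqref{eq:mid} fails for type $r$ with probability $O(1/L)$.

Let $r$ be heavy. Then \eqref{eq:mid} is trivial for $z\le z_0=4L/(5m_rh_r)$. For $z_0\le z\le\frac12$ we have $F_r(z)\ge\frac53z$, and $m_rF_r(z_0)\to\infty$; so the first bound in \eqref{eq:doob}, with $\beta=\frac14$, suffices. For $z\ge\frac12$ we have $\bar F_r(1-z)\le2\bar F_r(\frac12)(1-z)$, and $\bar F_r(\frac12)\to0$; so the second bound suffices. The claim follows.

Now let $\xi$ be a barrier on $\Omi$, and put $z=P\xi$. Since $2m_r\ge n_r$,
\[
(\Lc\xi)_r=c_r(\xi_r-z_r)\ge\beta_rc_r\min(z_r,1-z_r)+\delta_{rr_0}h_{r_0}(1-z_{r_0})-L.
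\]
Lemma~\ref{lem:det}(a) gives $\osc\xi=O(L/K)$. Summing over $r$ gives
\[
\sum_r\beta_rc_r\min(z_r,1-z_r)+h_{r_0}(1-z_{r_0})\le dL,
\]
so $\min(z_r,1-z_r)=O(L/K)$ for some $r$. Hence $\xi\le\eta\B1$ or $\xi\ge(1-\eta)\B1$. If $r_0$ is heavy, the first case is impossible, because $h_{r_0}/L\to\infty$; thus $\Omi\subseteq\Ost$.

We have shown that $\Ost\cap\Omi\cap\Oen$ implies connectedness. All three events are decreasing in the independent variables $U_v$. By Harris's inequality and \eqref{eq:end},
\begin{equation}\label{eq:harris}
\Pt(\text{connected})\ge(1-o(1))\,\Pt(\Ost)\,D(\gamma).
\end{equation}
If $r_0$ is heavy, this and \eqref{eq:end} prove \eqref{eq:goal}. From now on all types are light.

\emph{Step 3. The lower bound.} We use the following comparison.
\begin{itemize}
\item[($*$)] The restriction of $m$ i.i.d.\ points to a set of probability $b<1$ has density at most $1/(1-b)$ with respect to the Poisson process of the same intensity.
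\end{itemize}
Indeed, at a configuration of $j$ points the density is $(1-b)^m\e^{mb}\prod_{i<j}\frac{1-i/m}{1-b}$. The logarithm of the product is at most
\[
\log\frac1{1-b}+\int_0^{mb}\log\frac{1-u/m}{1-b}\,du=\log\frac1{1-b}-m\log(1-b)-mb.
\]

Fix $\vartheta\in(0,1]$ and put $a_r^\vartheta=\vartheta h_r/(1-\e^{-\vartheta h_r})$. Replace the thresholds of type $r$ by a Poisson process of intensity $n_ra^\vartheta_r$ on $[0,\infty)$. The exploration becomes a branching process, in which an individual of type $s$ has a Poisson number of children of type $r$ with mean $n_ra_r^\vartheta t_{rs}/h_r$. The vector $(\e^{-\vartheta h_s})_s$ is a fixed point of its generating function with all entries below one. It is therefore the vector of extinction probabilities.

Conditioned on extinction, the process has offspring means $n_r\gamma(\vartheta h_r)P_{rs}/n_s$. The expected size of its total progeny is then the column $r_0$ of $(I-\diag(\gamma(\vartheta h_r))P)^{-1}$, divided by $n_{r_0}$. This vector $\bar\xi\ge0$ satisfies
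\[
(\Lc\bar\xi)_r+c_r\big(\gamma(\vartheta h_r)^{-1}-1\big)\bar\xi_r=\delta_{rr_0}h_{r_0}/\gamma(\vartheta h_{r_0}).
\]
Lemma~\ref{lem:det}(a), applied to $-\bar\xi$, bounds $\osc\bar\xi$ by $O(h_{r_0}/K)$. Summing over $r$ gives the same bound for $\min\bar\xi$. Thus, for any choice of the root type,
\begin{equation}\label{eq:green}
\max\bar\xi=O(h_{r_0}/K).
\end{equation}

Let $\vartheta<1$. We have $F_r(z)\ge a_r^1(1-\eta h_r)z$ on $[0,\eta]$, $m_r/n_r=1-o(h_r)$ and $a_r^1-a_r^\vartheta\ge(1-\vartheta)h_r/2$. So eventually $m_rF_r(z)\ge n_ra_r^\vartheta z$ on $[0,\eta]$. To bound $\Pt(\Ost^c)$ from above, we may therefore assume equality here. The event that the least barrier is $\xi$ depends only on the thresholds of each type $r$ in $[0,(P\xi)_r]$. By ($*$), its probability is at most $1+O(\max\xi)$ times the probability that the total progeny has size $\xi$. Summing over $\xi\le\eta\B1$ and using \eqref{eq:green},
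\[
\Pt(\Ost^c)\le\e^{-\vartheta h_{r_0}}+O(h_{r_0}/K).
\]
Hence $\Pt(\Ost)\ge(\vartheta-o(1))(1-\e^{-h_{r_0}})$. Letting $\vartheta\uparrow1$ in \eqref{eq:harris} gives the lower bound in \eqref{eq:goal}.

\emph{Step 4. The upper bound.} The events $\Ost$ and $\Oen$ depend only on the thresholds in $[0,\eta]$ and in $[1-\eta,1]$, respectively. These intervals have probability $O(\eta)$. By ($*$),
\[
\Pt(\text{connected})\le(1+O(\eta))\,\PP_{\rm Poi}(\Ost)\,\PP_{\rm Poi}(\Oen),
\]
where $\PP_{\rm Poi}$ refers to Poisson processes of intensities $m_rF_r'$. Since $F_r'\le a_r^1$, comparison with the branching process for $\vartheta=1$, together with \eqref{eq:green} and Markov's inequality, gives
\[
\PP_{\rm Poi}(\Ost)\le1-\e^{-h_{r_0}}+O(h_{r_0}/(\eta K))\sim1-\e^{-h_{r_0}}.
\]

It remains to show that $\PP_{\rm Poi}(\Oen)\le(1+o(1))D(\gamma)$. Since $\bar F_r'\ge\gamma_r$, we may assume that the marks $T_v$ have constant intensity $m_r\gamma_r$. This process is the limit, as $j\to\infty$, of the model $\PP_j$ with $jm_r$ marks of distribution function $\gamma_rz/j$ on $[0,j]$. Sizes are still normalised by $n_r$.

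Apply Lemma~\ref{lem:lin} with $j\B n$, $j\B m$ and the marks $T_v/j$. It shows that under $\PP_j$ there is no closed set with probability $D(\gamma\B m/\B n)$. Put $G=(I-\diag(\gamma)P)^{-1}$. In the random map, a vertex of type $r$ that does not lead to the sink follows a path into a cycle. By a union bound, this has probability at most $\sum_sG_{rs}G_{ss}/(jn_s)$. By \eqref{eq:green}, $G_{ss}/n_s=O((1-\gamma_s)/K)$, and moreover $G(\B1-\gamma)=\B1$. So the union of all closed sets has expected size $O(1/K)$, uniformly in $j$.

If $\Oen$ holds and this union has size at most $\eta\B1$, then there is no closed set. Both events are increasing in the marks, so Harris's and Markov's inequalities give
\[
D(\gamma\B m/\B n)\ge\PP_j(\Oen)\big(1-O(1/(\eta K))\big).
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\subsection{Bounded excess}
\begin{proposition}\label{prop:bdd}
Fix $k\ge1$. Suppose that all $n_r\to\infty$, that $\B p$ satisfies Assumption~\ref{ass}(iii), and that $\sum_rn_r\lambda_r^2\to V\in(0,\infty)$. Then
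\[
Z_k(\B x)\sim2\rho_kV^{(k-1)/2}\e^{-V/24}\,\Delta\,\e^{\Lambda}.
\]
\end{proposition}
\begin{proof}
This time take $c_{rs}=n_rn_sx_{rs}$ and $h_r=c_r/n_r$, and write $h_v=h_r$ for $v$ of type $r$. Then $h_r\sim\lambda_r\to0$, $\Gamma\to\infty$ and $\sum_rc_rh_r\to V$. We will show that
\begin{equation}\label{eq:ratio}
Z_k(\B x)\sim\rho_kV^{(k+1)/2}Z_{\rm tree},\qquad\text{where }Z_{\rm tree}=\tau\prod_r\frac{h_r^{n_r}}{c_r}.
\end{equation}
This implies the proposition. Indeed, Lemma~\ref{lem:det}(c,d) gives $\det(I-M)\sim\tau V/(2\prod_rc_r)$. Next, $\e^\Lambda\sim\e^{V/24}\prod_r\lambda_r^{n_r}$. Finally, $n_r\log(h_r/\lambda_r)=\Pi_{rr}+O(\sum_sn_rt_{rs})+o(1)=M_{rr}+o(1)$, because $n_rt_{rs}\le2\lambda_s$.

\emph{Step 1. Reduction to cores.} A connected graph of excess $k$ consists of its $2$-core $\mathcal K$ and a forest rooted at $\mathcal K$. Let $\B m$ be the profile of $\mathcal K$, and put $S=\sum_rm_rh_r$. By the matrix-tree theorem, as in Lemma~\ref{lem:lin}, these forests have total weight $D(\B1-\B m/\B n)\prod_{v\notin\mathcal K}h_v$. Writing $\B x^{\mathcal K}$ for the product of the edge weights of $\mathcal K$, Lemma~\ref{lem:det}(c) gives
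\begin{equation}\label{eq:cores}
\frac{Z_k}{Z_{\rm tree}}=\sum_{\mathcal K}\frac{\B x^{\mathcal K}}{\prod_{v\in\mathcal K}h_v}\,S\,\big(1+O(S/\Gamma+(S/\Gamma)^d)\big).
\end{equation}

Each core is a subdivision of one of finitely many \emph{kernels}, the connected multigraphs of excess $k$ and minimum degree at least three. We sum over subdivisions of each kernel and divide by its number of automorphisms, acting on half-edges. Once the types along the subdivision are chosen, there are $\phi\prod_rn_r^{m_r}$ ways to choose distinct vertices, where $\phi=\prod_r\prod_{i<m_r}(1-i/n_r)$.

A kernel edge from type $r$ to type $s$, with interior types $r_1,\dots,r_l$, contributes
\[
x_{rr_1}\frac{n_{r_1}}{h_{r_1}}x_{r_1r_2}\cdots\frac{n_{r_l}}{h_{r_l}}x_{r_ls}=h_rh_s\cdot\frac1{c_s}P_{rr_1}P_{r_1r_2}\cdots P_{r_ls}.
\]
Give the factors $h_r$ and $h_s$ to the endpoints. A kernel vertex of type $r$ and degree $b$ then has weight $n_rh_r^{b-1}$. Summing over the interior types of an edge amounts to applying $c_s^{-1}\sum_{j\ge1}$ to an expectation for the Markov chain $P$, started at $r$ and stopped at its $j$th visit to $s$.

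\emph{Step 2. Local times.} Let $L_r$ be the number of visits of the chain to $r$ after time zero, divided by $c_r$. Fix $L_0$. We claim that, until $\max_rL_r$ exceeds $L_0$, all differences $L_r-L_s$ tend to zero uniformly in probability.

Let $\psi$ solve $\Lc\psi=\B1_{\{r\}}-\B1_{\{s\}}$. Lemma~\ref{lem:det}(a) gives $\psi^\top\Lc\psi\le\osc\psi\le d/\Gamma$. Since $(I-P)\psi=\B1_{\{r\}}/c_r-\B1_{\{s\}}/c_s$, the difference $L_r-L_s$ is within $O(1/\Gamma)$ of the Dynkin martingale of $\psi$. Up to the time in question, its predictable quadratic variation is at most $2(L_0+1)\psi^\top\Lc\psi$. Doob's inequality proves the claim.

\emph{Step 3. The limit.} Fix a kernel with $l$ edges, and fix the types of its vertices. The sum over subdivisions is a Riemann sum in the $l$ variables $j/c_s\in(0,\infty)$, with mesh tending to zero. Suppose that these variables converge to positive limits with sum $L$. By Step 2, in probability, $m_r/c_r\to L$ for all $r$ and the subdivision is simple. Hence $S\to VL$, $\sum_rm_r^2/n_r\to VL^2$ and $m_r/n_r\to0$. So $\phi S\to VL\,\e^{-VL^2/2}$.

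For domination, Cauchy--Schwarz gives $S^2\le(V+o(1))\sum_rm_r^2/n_r$. Therefore $\phi S(1+S)^d=O(\e^{-S})$. By Step 2 and the Markov property, successive blocks of $\lceil c_s\rceil$ visits to $s$ independently add at least $V/2$ to $S$, each with probability at least $\frac12$. So $\EE\,\e^{-S}=O(\e^{-cL})$ for some $c>0$.

The Riemann sum thus converges to the integral of $VL\,\e^{-VL^2/2}$ over $(0,\infty)^l$. This is a constant depending only on $l$, times $V^{(1-l)/2}$. Summing over the type of a kernel vertex gives $\sum_rn_rh_r^{b-1}$, which tends to $V$ if $b=3$ and to $0$ if $b>3$. Only cubic kernels survive, and these have $2k$ vertices and $3k$ edges. So \eqref{eq:cores} tends to $V^{(k+1)/2}$ times a constant depending only on $k$. The case $d=1$ and \eqref{eq:wright} identify this constant as $\rho_k$.
\end{proof}

\subsection{Getting the prescribed edge counts}
By a \emph{log-concave} sequence we mean a nonnegative log-concave sequence with no internal zeros.

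\begin{lemma}\label{lem:lc}
Fix the values of some of the $\eps_e$, and possibly the value of $\sum_e\eps_e$. Let $f$ be a further pair, and let $\B x$ be positive. The sum of $C(\B n,\B\eps)\B x^{\B\eps}$ over all $\B\eps$ with these values and with $\eps_f=j$ is log-concave in $j$.
\end{lemma}
\begin{proof}
We use three facts from~\cite{BH}; see also~\cite{ALOV}.
\begin{itemize}
\item For a matroid on $E$, the polynomial $\sum_{I\text{ independent}}z_0^{|E|-|I|}\prod_{i\in I}z_i$ is Lorentzian.
\item Partial derivatives and nonnegative linear substitutions take Lorentzian polynomials to Lorentzian polynomials, or to zero.
\item A bivariate Lorentzian polynomial has log-concave coefficients.
\end{itemize}
The independent sets of the cographic matroid of $K_n$ are the complements of the connected spanning subgraphs. Identifying the variables of edges of the same type shows that
\[
\sum_{\B\eps}C(\B n,\B\eps)\,z_0^{\sum_e\eps_e}\prod_ez_e^{J_e-\eps_e}
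\]
is Lorentzian. Fix the prescribed exponents by differentiating and setting the corresponding variables to zero. Then substitute $z_f=z'/x_f$ and, for the variables that remain, $z_e=z/x_e$ and $z_0=z$.
\end{proof}

\begin{lemma}\label{lem:llt}
Consider a sequence of finitely supported random vectors $X\in\mathbb Z^l$, points $\eps\in\mathbb Z^l$, and symmetric matrices $\Sigma$ whose least eigenvalue tends to infinity. Suppose that:
\begin{enumerate}
\item[(a)] under every exponential tilt, the conditional law of each $X_i$ given $X_1,\dots,X_{i-1}$ is log-concave;
\item[(b)] $\log\EE\,\e^{u\cdot(X-\eps)}=\frac12u^\top\Sigma u+o(1)$ for every sequence $u$ with $u^\top\Sigma u=O(1)$.
\end{enumerate}
Then $\PP(X=\eps)\sim\det(2\pi\Sigma)^{-1/2}$.
\end{lemma}
\begin{proof}
We use induction on $l$; the case $l=0$ is trivial. Write $u=(u_1,u')$, and define the Schur complement $\Sigma'$ by $u'^\top\Sigma'u'=\min_{u_1}u^\top\Sigma u$. Its least eigenvalue also tends to infinity. Given $u'$ with $u'^\top\Sigma'u'=O(1)$, take the minimising $u_1$, so that $(\Sigma u)_1=0$.

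Under the law $\PP_u$ tilted by $u$, (b) shows that the Laplace transform of $(X_1-\eps_1)/\sqrt{\Sigma_{11}}$ tends to that of a standard normal variable. Bender's theorem~\cite{Be} states that log-concave laws on $\mathbb Z$ that are asymptotically normal, on a scale tending to infinity, satisfy the local limit theorem. Hence $\PP_u(X_1=\eps_1)\sim(2\pi\Sigma_{11})^{-1/2}$, that is,
\[
\EE\big[\e^{u'\cdot(X'-\eps')};\,X_1=\eps_1\big]\sim(2\pi\Sigma_{11})^{-1/2}\,\e^{u'^\top\Sigma'u'/2}.
\]
So, given $X_1=\eps_1$, the vector $X'$ satisfies (a) and (b) with $\Sigma'$. We conclude by induction, since $\det\Sigma=\Sigma_{11}\det\Sigma'$.
\end{proof}

\subsection{Calibration of the edge probabilities}
Let $\mathcal E=\{e:\eps_e>0\}$. We set $p_e=0$ outside $\mathcal E$, and regard $\Lambda$ as a function of $\theta=(\log x_e)_{e\in\mathcal E}$. Put $v_r(e)=n_{rs}p_{rs}$ if $e=rs$, and $v_r(e)=0$ if $r\notin e$. Since $g'(\lambda_r)=1/(2y_r)$, the gradient $\mu$ and the Hessian $\Sigma$ of $\Lambda$ are
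\begin{equation}\label{eq:hess}
\mu_e=\sum_rn_rg'(\lambda_r)v_r(e)=\frac{J_ep_e}{H_e},\qquad\Sigma=\diag(\mu_eq_e)+\sum_rn_rg''(\lambda_r)v_rv_r^\top.
\end{equation}
So \eqref{eq:sys} says that $\mu=\B\eps$. Since $g''(\lambda_r)=-(1-y_r^2)/(4y_r^2)$, the identity $\det(I-XY)=\det(I-YX)$ and conjugation by $\diag(n_r)$ give
\begin{equation}\label{eq:detN}
\det\Sigma=\det(I-N)\prod_{e\in\mathcal E}\mu_eq_e.
\end{equation}
We also note that, because $\lambda g'(\lambda)\le1+\lambda^2/12$,
\begin{equation}\label{eq:kV}
\sum_e\mu_e-n=\sum_rn_r\Big(g'(\lambda_r)\sum_sn_{rs}p_{rs}-1\Big)\le\frac1{12}\sum_rn_r\lambda_r^2.
\end{equation}

\begin{proposition}\label{prop:exist}
If $\eps_e<J_e$ on $\mathcal E$ and $\eps(A)>n(A)$ for all nonempty $A$, then \eqref{eq:sys} has a solution. So does \eqref{eq:AV} with $(\B\nu,\B a)=(\B n/n,\B\eps/n)$.
\end{proposition}
\begin{proof}
Write $\theta_e=\theta_e^+-\theta_e^-$. We have $t_e\ge\theta_e^+$, and $\log(1-\e^{-\lambda_r})\ge\log p_e\ge-\theta_e^--\log2$ for each $e\in\mathcal E$ containing $r$. Hence
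\[
\Lambda(\theta)-\B\eps\cdot\theta+n\log2\ge\sum_e(J_e-\eps_e)\theta_e^++\int_0^\infty\Big(\sum_{e:\,\theta_e^->z}\eps_e-n(A_z)\Big)dz,
\]
where $A_z$ is the set of types $r$ such that $\theta_e^->z$ for all $e\in\mathcal E$ containing $r$. The integrand is at least one when $z<\max_e\theta_e^-$, and it vanishes otherwise. So the right side is at least $\max_e|\theta_e|$. Thus $\Lambda-\B\eps\cdot\theta$ attains its minimum, and a minimiser solves \eqref{eq:sys}.

Replacing $t_e$ by $\e^{\theta_e}$ in the definition of $\lambda_r$ only increases this function. A minimiser of the new function solves \eqref{eq:AV}.
\end{proof}

For Corollary~\ref{cor:lin} we need to allow approximate solutions. Let Assumption~\ref{ass}(i) hold, and let $k\ge1$. Call $\B p$ \emph{calibrated} if:
\begin{itemize}
\item it satisfies Assumption~\ref{ass}(iii), and $p_e\le\eps_e/J_e$ for all $e$;
\item $\mu_e-\eps_e=O(1)$, and $\mu_e-\eps_e\to0$ along every subsequence on which $\eps_e$ or $k$ is bounded.
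\end{itemize}
The solution in Assumption~\ref{ass} is calibrated. For calibrated $\B p$ we have $J_eq_e\to\infty$ and $n_r\lambda_r\to\infty$. The latter follows from (iii) if $d\ge2$, and from \eqref{eq:kV} if $d=1$.

Pass to a subsequence on which $k$ and each $\eps_e$ are constant or tend to infinity, and each $J_ep_e$ and each $\lambda_r$ is bounded or tends to infinity. Call $r$ light if $\lambda_r$ is bounded, and heavy otherwise. For $u\in\mathbb R^{\mathcal E}$, let $\langle u\rangle_r$ and $\Var_r(u)$ be the mean and variance of $s\mapsto u_{rs}$ under $\Pi_{r\cdot}$. Define $Q(u)=\sum_rn_rQ_r(u)$, where
\[
Q_r(u)=\begin{cases}\chi_r\Var_r(u)+\sigma_r\langle u^2\rangle_r&\text{if $r$ is light},\\[2pt]\frac12\sum_sn_{rs}p_{rs}q_{rs}u_{rs}^2&\text{if $r$ is heavy}.\end{cases}
\]
Here $\chi_r=-\lambda_r^2g''(\lambda_r)\asymp1$ and $\sigma_r=\lambda_rg'(\lambda_r)-\chi_r\asymp\lambda_r^2$. Put $\bar u_r=\langle u\rangle_r$ for light $r$, and $\bar u_r=0$ for heavy $r$.

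\begin{lemma}\label{lem:hess}
Let $\B p$ be calibrated.
\begin{enumerate}
\item[(a)] If $\theta'-\theta\to0$, then $\Sigma(\theta')=(1+o(1))Q$ as quadratic forms.
\item[(b)] If $k\to\infty$, then $\sum_rn_r\lambda_r\min(\lambda_r,1)\to\infty$. If $k$ is constant, then all $\lambda_r\to0$, $\sum_rn_r\lambda_r^2\to12k$ and $Q(\B1)\to2k$.
\item[(c)] If $Q(u)=O(1)$, then $u_e-\bar u_r\to0$ for every $r$ and every $e$ with $\eps_e\to\infty$. If moreover $k\to\infty$, then all $\bar u_r\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $\Var_r(u)=\sum_{s<s'}\Pi_{rs}\Pi_{rs'}(u_{rs}-u_{rs'})^2$. Then $Q$ is a sum of squares whose coefficients change by factors $1+o(1)$ from $\theta$ to $\theta'$. So it is enough to compare $\Sigma$ and $Q$ at the same point. By \eqref{eq:hess}, $u^\top\Sigma u=\sum_rn_r\Sigma_r(u)$, with
\[
\Sigma_r(u)=g'(\lambda_r)\sum_sn_{rs}p_{rs}q_{rs}u_{rs}^2-|g''(\lambda_r)|\Big(\sum_sn_{rs}p_{rs}u_{rs}\Big)^2.
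\]
For heavy $r$ we have $g'(\lambda_r)\to\frac12$, $|g''(\lambda_r)|\sim\e^{-\lambda_r}$ and $\sum_sn_{rs}x_{rs}\le\lambda_r\e^{\lambda_r/2}$. Cauchy--Schwarz then gives $\Sigma_r=(1+o(1))Q_r$.

For light $r$, all $t_{rs}\to0$ and $n_{rs}p_{rs}=\lambda_r\Pi_{rs}(1+O(t_{rs}))$. Hence
\[
\Sigma_r(u)-Q_r(u)=O\big(\langle tu^2\rangle_r+\langle|u|\rangle_r\langle t|u|\rangle_r\big)=O(\langle tu^2\rangle_r)+o(\Var_r(u)).
\]
The second equality uses $2\langle|u|\rangle\langle t|u|\rangle\le\langle tu^2\rangle+\langle t\rangle\langle u^2\rangle$ and $\langle t\rangle\langle u\rangle^2\le2\langle tu^2\rangle+2\max_st_{rs}\Var(u)$. Whether $s$ is light or heavy, $n_sQ_s(u)\ge c\,n_s\min(\lambda_s,1)\,n_rt_{rs}u_{rs}^2$ for some $c>0$. As $n_s\min(\lambda_s,1)\to\infty$, we get
\begin{equation}\label{eq:err}
n_r\langle tu^2\rangle_r\le\sum_sn_rt_{rs}u_{rs}^2=o(Q(u))\qquad\text{for light }r.
\end{equation}
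This proves (a).

(b) The first claim follows from \eqref{eq:kV} if all types are light, and is clear otherwise. Now consider the middle sum in \eqref{eq:kV}. The term of a heavy type tends to infinity and is at least $\frac12n_rQ_r(\B1)$. By \eqref{eq:err}, the term of a light type is $n_r(\lambda_rg'(\lambda_r)-1)+o(Q(\B1))$, and its main part has the order of $n_rQ_r(\B1)$. So if $k$ is constant, all types are light and $\sum_rn_r(\lambda_rg'(\lambda_r)-1)\to k$. Hence $\lambda_r\to0$. The claims follow from $\lambda_rg'(\lambda_r)-1\sim\lambda_r^2/12$ and $\sigma_r\sim\lambda_r^2/6$.

(c) Put $\mu_{r\to s}=n_rg'(\lambda_r)n_{rs}p_{rs}$. Then $\mu_{r\to s}\ge J_{rs}p_{rs}/2$ and $\mu_{r\to s}+\mu_{s\to r}\ge\mu_{rs}$. For some $c>0$ we have
\[
Q(u)\ge c\,\mu_{r\to s}\,q_{rs}\,(u_{rs}-\bar u_r)^2.
\]
Since $J_{rs}q_{rs}\to\infty$, the coefficient tends to infinity whenever $\mu_{r\to s}$ does. So $\bar u_r-\bar u_s\to0$ whenever $J_{rs}p_{rs}\to\infty$. By (iii), these pairs connect $\Sc$, so all the $\bar u_r$ agree up to $o(1)$. If $\eps_{rs}\to\infty$, then $\mu_{r\to s}$ or $\mu_{s\to r}$ is large, which gives the first claim. If $k\to\infty$, then by (b) some $r$ is heavy or has $n_r\sigma_r\to\infty$, and so $\bar u_r\to0$.
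\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:main} for every calibrated $\B p$, along a subsequence as above. Let $\Pc=\{e\in\mathcal E:\eps_e\text{ is constant}\}$. There are two cases.
\begin{itemize}
\item If $k\to\infty$, put $Z^*=Z$, $\kappa=1$ and $\Bc=\mathcal E\setminus\Pc$.
\item If $k$ is constant, choose $e_0$ with $J_{e_0}p_{e_0}\to\infty$. Put $Z^*=Z_k$, $\kappa=w_k/\sqrt{4\pi k}$ and $\Bc=\mathcal E\setminus(\Pc\cup\{e_0\})$.
\end{itemize}
Let $X$ be the random edge matrix with generating function $Z^*(\B x\,\cdot)/Z^*(\B x)$. Then
\[
C(\B n,\B\eps)=Z^*(\B x)\,\B x^{-\B\eps}\,\PP(X_{\Bc}=\eps_{\Bc},\,X_{\Pc}=\eps_{\Pc}).
\]

\emph{Step 1. The Laplace transform.} Let $u=u_\Bc+u_\Pc$ be supported on $\Bc\cup\Pc$, with $u_\Bc^\top\Sigma u_\Bc=O(1)$ and $u_\Pc=O(1)$. Lemma~\ref{lem:hess}(a,c) gives $u_\Bc\to0$; for constant $k$ we use that the coordinate $e_0$ vanishes. In particular, the least eigenvalue of $\Sigma_{\Bc\Bc}$ tends to infinity.

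For $rs\in\Pc$ we have $n_r\Pi_{rs}=O(\mu_{r\to s})=O(1)$, so $\Pi_{rs}\to0$. Passing from $\theta$ to $\theta+u$ therefore changes each $\lambda_r$ by a factor $1+o(1)$, and $\tr M$ by $o(1)$. Each $n_rn_st_{rs}$ changes by a factor $1+o(1)$ or by an additive $O(1)$. By Lemma~\ref{lem:det}(d), $\Delta$ changes by a factor $1+o(1)$. Lemma~\ref{lem:hess}(b) lets us apply Theorem~\ref{thm:conn}, or Proposition~\ref{prop:bdd} with $V=12k$, at $\theta+u$. In view of \eqref{eq:wk}, both give
\begin{equation}\label{eq:Zstar}
Z^*(\e^{\theta+u})\sim\kappa\,\Delta\,\e^{\Lambda(\theta+u)}.
\end{equation}

To expand $\Lambda$, first move by $u_\Bc$, using Taylor's formula, Lemma~\ref{lem:hess}(a) and $(\mu-\B\eps)\cdot u_\Bc\to0$. Then move by $u_\Pc$. Along the way, \eqref{eq:hess} gives $\partial_e\Lambda\sim\eps_e\e^{u_e}$ for $e\in\Pc$. We obtain
\[
\log\EE\,\e^{u\cdot X}=\B\eps\cdot u_\Bc+\tfrac12u_\Bc^\top\Sigma u_\Bc+\sum_{e\in\Pc}\eps_e(\e^{u_e}-1)+o(1).
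\]

\emph{Step 2. The local limit.} Under each such tilt $u_\Bc$, the vector $X_\Pc$ converges to independent Poisson variables with means $\eps_e$. So the law of $X_\Bc$ given $X_\Pc=\eps_\Pc$ satisfies hypothesis (b) of Lemma~\ref{lem:llt}. It satisfies (a) by Lemma~\ref{lem:lc}. Put $\mathfrak s(m)=\sqrt{2\pi m}\,(m/\e)^m/m!$, which tends to one as $m\to\infty$. Then
\[
\PP(X=\B\eps)\sim\det(2\pi\Sigma_{\Bc\Bc})^{-1/2}\prod_{e\in\Pc}\frac{\mathfrak s(\eps_e)}{\sqrt{2\pi\eps_e}}.
\]

By \eqref{eq:hess} and the bound $n_r\Pi_{rs}=O(1)$ for $rs\in\Pc$, the rows of $\Sigma$ indexed by $\Pc$ are bounded, and $\Sigma_{\Pc\Pc}\to\diag(\eps_e)$. Also $\Sigma_{\Bc\Bc}^{-1}\to0$. So the principal minor of $\Sigma$ on $\Bc\cup\Pc$ is asymptotic to $\det\Sigma_{\Bc\Bc}\prod_{e\in\Pc}\eps_e$.

If $k$ is constant, $\det\Sigma$ is this minor times $\min\{u^\top\Sigma u:u_{e_0}=1\}$. This minimum tends to $2k$. Indeed, $u=\B1$ gives the upper bound. For the minimiser, all $\bar u_r\to1$ by Lemma~\ref{lem:hess}(c), so $Q(u)\ge\sum_rn_r\sigma_r\bar u_r^2\to2k$. In both cases, \eqref{eq:Zstar} and \eqref{eq:wk} now give
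\begin{equation}\label{eq:saddle}
C(\B n,\B\eps)\sim w_k\,\frac{\Delta\,\e^{\Lambda}\,\B x^{-\B\eps}}{\sqrt{\det(2\pi\Sigma)}}\prod_{e\in\mathcal E}\mathfrak s(\eps_e).
\end{equation}

\emph{Step 3. Comparison with the unrestricted count.} By Stirling's formula,
\[
B(\B n,\B\eps)\,\e^{\Phi}\sim\e^\Lambda\,\B x^{-\B\eps}\prod_{e\in\mathcal E}\frac{\mathfrak s(\eps_e)}{\sqrt{2\pi\eps_e(1-\eps_e/J_e)}}.
\]
For $e=rs$ we have $1/H_e-1=(\e^{\lambda_r}-1)^{-1}+(\e^{\lambda_s}-1)^{-1}$ and $\e^{\lambda_r}-1\ge n_{rs}x_e$. Hence $\mu_e-J_ep_e=o(J_eq_e)$, and so $\mu_eq_e\sim\eps_e(1-\eps_e/J_e)$. With \eqref{eq:detN}, this turns \eqref{eq:saddle} into \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bip}]
Here $\mathcal E=\{12\}$, $\lambda_1=jt$ and $\lambda_2=it$, with $t=-\log q$. The equation for $p$ is \eqref{eq:sys}, and $\Sigma=\sigma^2$. Parts (i) and (ii) of Assumption~\ref{ass} are clear. If $ijp$ were bounded along a subsequence, \eqref{eq:kV} would give $\ell\le ijt\,(it+jt)/12\to0$, which is impossible. So (iii) holds, and the claim is \eqref{eq:saddle}.
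\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
A solution $\B y$ exists by Proposition~\ref{prop:exist}. Equation \eqref{eq:AV} can be written as
\[
\sum_s2^{\delta_{rs}}\eps_{rs}\frac{y_s}{y_r+y_s}=n_r\frac{\operatorname{artanh}y_r}{y_r}.
\]
Summing over $r$ shows that the $y_r$ stay away from $1$, and that $\max_ry_r\asymp\bar y:=\sqrt{k/n}$. Suppose that $\min_ry_r/\max_ry_r\to0$ along a subsequence. Then, along a further subsequence, there is a nonempty $A\subsetneq\Sc$ with $y_r/y_s\to0$ for all $r\in A$ and $s\notin A$. Summing over $r\in A$ gives $a(A)=\nu(A)$, a contradiction. So all $y_r\asymp\bar y$.

In the rest of this proof, $\B y$ and $H$ refer to this solution. Take $p_e=\eps_eH_e/J_e=O(\bar y/n)$, and put $\lambda_r^\circ=\sum_sn_{rs}p_{rs}=2\operatorname{artanh}y_r$. Then $\lambda_r=\lambda_r^\circ(1+O(\bar y/n))$, and so $\mu_e=\eps_e(1+O(\bar y/n))$. By irreducibility, the sums in (iii) are at least of order $n\bar y\ge\sqrt n$. Thus $\B p$ is calibrated, and \eqref{eq:main} holds for it.

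Lemma~\ref{lem:det}(d) gives $\Delta\sim\det(I-M^\circ)\,\e^{\tr M^\circ}$. Put $\Sigma^\circ=\diag(\eps_e)+\sum_rn_rg''(\lambda_r^\circ)v_rv_r^\top$. As quadratic forms, $\Sigma-\Sigma^\circ=O(\bar y/n)\diag(\eps_e)$, while Lemma~\ref{lem:hess}(a) gives $\Sigma\ge c\,\bar y^2\diag(\eps_e)$ for some $c>0$. Since $n\bar y\to\infty$, we get $\det\Sigma\sim\det\Sigma^\circ$. By \eqref{eq:detN} and its analogue for $\Sigma^\circ$, this means $\det(I-N)\sim\det(I-N^\circ)$.

Finally, $t_e=p_e+p_e^2/2+O(p_e^3)$. So the first sum in $\Phi$ equals
\[
\sum_rn_r\log(1-\e^{-\lambda_r})=\sum_rn_r\log\frac{2y_r}{1+y_r}+\sum_e\frac{\eps_e^2}{2J_e}H_e(1-H_e)+o(1),
\]
and the term of $e$ in the second sum equals
\[
-\eps_e(1+\log H_e-H_e)+\frac{\eps_e^2}{2J_e}(1-H_e)^2+o(1).
\]
Adding these gives $\Phi=n\varphi(\B n/n,\B\eps/n)+\sum_e\eps_e^2(1-H_e)/(2J_e)+o(1)$.
\end{proof}

\appendix
\section{Appendix}
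\subsection{Counting without assumptions}
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
A log-concave sequence $b_0,\dots,b_J$ satisfies $\inf_{x>0}\sum_ib_ix^{i-j}\le(J+1)b_j$ for $0\le j\le J$. Indeed, if $b_j>0$, some $x$ makes the $j$th term the largest. If $b_j=0$, the support lies on one side of $j$ and the infimum is zero. By Lemma~\ref{lem:lc} we may apply this to one variable after another, as in~\cite{Gu}. This gives
\[
C(\B n,\B\eps)\le\inf_{\B x>0}Z(\B x)\,\B x^{-\B\eps}\le C(\B n,\B\eps)\prod_e(J_e+1).
\]
Put $h_r=\sum_sn_st_{rs}$. It remains to show that $\PP(\mathcal G\text{ is connected})$ is within a factor $n^{O(1)}$ of
\[
W=\tau(\B p)\prod_r(1-\e^{-h_r})^{n_r-1},
\]
with constants depending only on $d$. Fix a root, of type $r_0$.

For the upper bound, include each arc between distinct vertices independently, with the probability $p_e$ of its type. Breadth-first exploration shows that the set of vertices from which the root can be reached has the law of the root's component in $\mathcal G$. Suppose that this set contains every vertex. Then every non-root vertex has an outgoing arc. For each type $r\neq r_0$, take a vertex of that type nearest to the root, and the first arc of a shortest path from it. The types of these $d-1$ arcs form a spanning tree of $\Sc$. A union bound over these arcs gives the upper bound $n^{2(d-1)}W$.

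For the lower bound, replace each $t_e$ by $\min(t_e,n)$. This decreases the probability, and changes $W$ by a bounded factor. Take $c_{rs}=n_rn_st_{rs}\ge p_{rs}$, so that $\tau\ge\tau(\B p)$. Equations \eqref{eq:cond} and \eqref{eq:cdf} are valid for all parameters, and they give $\bar F_r(z)\le z$. By Lemma~\ref{lem:lin} and \eqref{eq:exp}, with $m_r=n_r-\delta_{rr_0}$,
\[
\PP(\text{connected})\ge D(\B m/\B n)\prod_r(1-\e^{-h_r})^{m_r}\ge\frac W{n_{r_0}}\prod_{r\ne r_0}\frac{1-\e^{-h_r}}{n_rh_r}.
\]
Since $(1-\e^{-h_r})/h_r\ge1/(1+h_r)$ and $h_r\le n^2$, this is at least $n^{-4d}W$.
\end{proof}

\end{document}
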